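\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{times}

\providecommand{\keywords}[1]{\par\addvspace\baselineskip
\noindent\keywordname\enspace\ignorespaces#1}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ideal}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Proving Completeness of Non-Linear Interpolation\\
by Fixing One Variable at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Dai, Xia and Zhan compute non-linear interpolants by semidefinite programming.
Their method is complete for bounded systems of non-strict polynomial
inequalities because, whenever such a system is unsatisfiable, its quadratic
module contains $-1$. In this paper we give a shorter proof of that theorem.
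We fix the variables in turn, each at the supremum of its certified lower
bounds, and a single polynomial identity shows that no step creates a
contradiction. The proof needs no maximal quadratic modules, Zorn's lemma,
separation theorem or P\'olya's theorem. It also yields Putinar's
Positivstellensatz in a few more lines.
\keywords{Craig interpolant, quadratic module, Archimedean condition,
Positivstellensatz, program verification.}
\end{abstract}

\section{Introduction}\label{sec:int}

Many verification tools reason about a large program by summarizing small
parts of it, and Craig interpolants are a standard source of such summaries
\cite{HJMM04,McMillan05}. For linear arithmetic an interpolant can be read off
from a refutation \cite{McMillan05}. For non-linear arithmetic, Kupferschmid
and Becker \cite{KB11} extract one from a refutation based on interval
reasoning, while Dai, Xia and Zhan \cite{DXZ13} extract one from a
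sum-of-squares identity found by semidefinite programming (SDP).

The latter method needs an identity of a special shape. For an unsatisfiable
system $f_1\ge0\wedge\dots\wedge f_s\ge0$ it looks for sums of squares
$\sigma_0,\dots,\sigma_s$ such that
\begin{equation}\label{eq:cert}
  -1=\sigma_0+\sigma_1f_1+\dots+\sigma_sf_s .
\end{equation}
No product of two constraints occurs, so the right-hand side can be divided
between the two formulas to be separated. The main theorem of
\cite[Sect.~5.1]{DXZ13} states that (\ref{eq:cert}) always exists if the
constraints bound every variable. It is the case of an empty solution set in
the theorem of Putinar \cite{Putinar93} and Jacobi \cite{Jacobi01}.

The simplest earlier proof that we know of is the one in
\cite{Laurent09,Marshall08}, which \cite{DXZ13} follows. It passes to a maximal
proper quadratic module by Zorn's lemma, and then needs three structural lemmas
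to obtain a real point from that module.

In this paper we obtain the point directly. Suppose that (\ref{eq:cert}) does
not exist, and let $a_1$ be the supremum of the lower bounds on $x_1$ that have
a certificate. A refutation of the additional equation $x_1=a_1$ would give a
certified lower bound greater than $a_1$. So the equation can be added safely,
and we continue with $x_2$. After $n$ steps we have a solution of the system.
The identity that improves the bound is adapted from Marshall
\cite[Sect.~5.4]{Marshall08}, who uses it \emph{after} the maximal-module
argument, to pass from the empty case to the general one. Our contribution is
the observation that it can replace that argument.

\subsubsection{Structure of the paper:}
Section~\ref{sec:over} shows the idea on an example, and
Section~\ref{sec:found} fixes the notation. Section~\ref{sec:comp} contains the
proof, which relies on no cited result, and compares it with the earlier one.
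Section~\ref{sec:rel} discusses related work, and Section~\ref{sec:con}
concludes.

\section{An Overview of the Proof}\label{sec:over}

Consider the contradictory formulas
\[
 \T_1=\bigl(x\ge0\ \wedge\ 1-2x\ge0\ \wedge\ 1-y^2\ge0\bigr)
 \qquad\mbox{and}\qquad \T_2=\bigl(xy-1\ge0\bigr).
\]
Call a polynomial \emph{certified} if it has the form of the right-hand side of
(\ref{eq:cert}) for these four constraints. The first constraint gives the
lower bound $0$ for $x$, so let us try to fix $x=0$. The attempt is refuted by
$xy-1$, which becomes $-1$.

This refutation can be turned into a better bound. The polynomial
\[
 1-xy^2=\tfrac12+\tfrac12y^2(1-2x)+\tfrac12(1-y^2)
\]
is certified, and hence so is
\begin{equation}\label{eq:toy}
 (1-y)^2x+2(xy-1)+(1-xy^2)=x-1 .
\end{equation}
The lower bound has risen from $0$ to $1$. Here that is already enough, since
$(1-2x)+2(x-1)=-1$. Written out, the certificate is
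\[
 -1=1+2(1-y)^2\,x+(1+y^2)(1-2x)+(1-y^2)+4(xy-1).
\]
Adding $\frac12$ to all of the right-hand side except its last term gives the
interpolant $\frac72-4xy>0$.

In general one improvement is not enough. We therefore start at the supremum of
all certified lower bounds, where no improvement is possible. The supremum need
not be a certified bound itself, and this costs one extra term in
(\ref{eq:toy}).

\section{Theoretical Foundations}\label{sec:found}

We write $\xx=(x_1,\dots,x_n)$, and $\ideal{g_1,\dots,g_m}$ for the ideal of
$\RR[\xx]$ generated by $g_1,\dots,g_m$.

\subsection{Problem Description}

Let
\begin{equation}\label{eq:sas}
 \T_1=\bigwedge_{j=1}^{s_1}f_j(\xx)\ge0
 \qquad\mbox{and}\qquad
 \T_2=\bigwedge_{j=s_1+1}^{s}f_j(\xx)\ge0
\end{equation}
be two semi-algebraic systems without a common real solution. As in
\cite{DXZ13}, the variables $\xx$ are treated as shared. An \emph{interpolant}
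is a formula $I$ in $\xx$ with $\T_1\models I$ and $I\wedge\T_2\models\bot$.

We say that a set of polynomials \emph{bounds every variable} if, for each $i$,
it contains
\begin{itemize}
\item both $x_i-\alpha_i$ and $\beta_i-x_i$ for some
  $\alpha_i,\beta_i\in\RR$, or
\item $N-x_i^2$ or $N-\sum_{j=1}^n x_j^2$ for some $N\in\RR$.
\end{itemize}
The problem is to show that (\ref{eq:cert}) exists when $\{f_1,\dots,f_s\}$
bounds every variable.

\subsection{Quadratic Modules}

\begin{definition}[Quadratic module]
A set $\MM\subseteq\RR[\xx]$ is a \emph{quadratic module} if $1\in\MM$,
$\MM+\MM\subseteq\MM$, and $p^2\MM\subseteq\MM$ for all $p\in\RR[\xx]$. It is
\emph{proper} if $-1\notin\MM$.
\end{definition}

The polynomials $\sigma_0+\sum_j\sigma_jf_j$, where the $\sigma_j$ are sums of
squares, form a quadratic module $\MM(f_1,\dots,f_s)$. Every quadratic module
contains all squares and is closed under multiplication by non-negative reals.
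In particular, a proper one contains no negative constant. If $\MM$ is a
quadratic module, then so is $\MM+\ideal{g}$ for every $g\in\RR[\xx]$.

\section{Completeness Under Archimedean Condition}\label{sec:comp}

\subsection{Archimedean Condition}

\begin{definition}[Archimedean]
A quadratic module $\MM$ is \emph{Archimedean} if for every $p\in\RR[\xx]$
there is a real $c$ with $c\pm p\in\MM$.
\end{definition}

The constant $c$ can always be increased, so this agrees with the definition in
\cite{DXZ13}, where $c$ is a natural number. A quadratic module that contains
an Archimedean one is Archimedean.

The first lemma is standard (see e.g.\ \cite{Cimpric09,Marshall08}) and is
taken for granted in \cite{DXZ13}. Its only role is to translate explicit
bounds into the above definition.

\begin{lemma}\label{lem:arch}
If a quadratic module $\MM$ bounds every variable, then it is Archimedean.
\end{lemma}

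\begin{proof}
Let $B$ be the set of all $p$ such that $c-p^2\in\MM$ for some real $c>0$. It
contains the constants. It also contains each $x_i$. For a quadratic bound this
follows by adding squares. For linear bounds, take $c>0$ with
$c\pm x_i\in\MM$ and use
\[
 2c(c^2-x_i^2)=(c+x_i)^2(c-x_i)+(c-x_i)^2(c+x_i).
\]
Moreover, $B$ is closed under sums and products, because
\begin{align*}
 2(c+d)-(p+q)^2&=2(c-p^2)+2(d-q^2)+(p-q)^2,\\
 cd-(pq)^2&=d(c-p^2)+p^2(d-q^2).
\end{align*}
So $B=\RR[\xx]$. Finally, $c+\frac14\pm p=(c-p^2)+(p\pm\frac12)^2$. \qed
\end{proof}

\subsection{Existence of the Certificate}

\begin{lemma}\label{lem:fix}
Let $\MM$ be a proper Archimedean quadratic module and let $f\in\RR[\xx]$. Then
$a=\sup\{t\in\RR\mid f-t\in\MM\}$ is finite, and $\MM+\ideal{f-a}$ is proper.
\end{lemma}

\begin{proof}
Take $c$ with $c\pm f\in\MM$. Then $a\ge-c$. Also $a\le c$, since $f-t\in\MM$
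implies $c-t\in\MM$, and $\MM$ is proper. Put $g=f-a$. As $\MM$ contains the
positive constants, the definition of $a$ gives
\begin{equation}\label{eq:sup}
 g+\eps\in\MM \quad\mbox{and}\quad g-\eps\notin\MM
 \qquad\mbox{for every real }\eps>0 .
\end{equation}
Suppose $-1\in\MM+\ideal{g}$, that is, $gp-1\in\MM$ for some $p\in\RR[\xx]$. By
the Archimedean condition, choose a real $k>1$ with $k-gp^2\in\MM$, and then a
real $l>0$ with $l-(k-p)^2\in\MM$. All four summands on the left of the
identity
\begin{equation}\label{eq:key}
 (k-p)^2\bigl(g+\tfrac1l\bigr)+2k(gp-1)+(k-gp^2)
 +\tfrac1l\bigl(l-(k-p)^2\bigr)=k^2g-(k-1)
\end{equation}
lie in $\MM$. Hence $g-(k-1)/k^2\in\MM$, contradicting (\ref{eq:sup}). \qed
\end{proof}

To check (\ref{eq:key}), note that the terms involving $l$ add up to $1$, and
the others add up to $k^2g-k$.

\begin{theorem}\label{thm:main}
For every proper Archimedean quadratic module $\MM\subseteq\RR[\xx]$ there is
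a point $\bfa\in\RR^n$ with $f(\bfa)\ge0$ for all $f\in\MM$.

In particular, suppose that $\{f_1,\dots,f_s\}$ bounds every variable, or more
generally that $\MM(f_1,\dots,f_s)$ is Archimedean. If
$\bigwedge_{j=1}^s f_j\ge0$ is unsatisfiable, then $-1\in\MM(f_1,\dots,f_s)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:fix} to $x_1,\dots,x_n$ in turn, each time to the module
produced by the previous step, which is again proper and Archimedean. We obtain
$\bfa=(a_1,\dots,a_n)$ such that
\[
 \MM'=\MM+\ideal{x_1-a_1,\dots,x_n-a_n}
\]
is proper. Let $f\in\MM$. Expanding $f$ in powers of the $x_i-a_i$ shows that
the constant $f(\bfa)=f+(f(\bfa)-f)$ lies in $\MM'$. Hence $f(\bfa)\ge0$.

The second statement is the contrapositive of the first for
$\MM(f_1,\dots,f_s)$, combined with Lemma~\ref{lem:arch}. \qed
\end{proof}

The interpolant is now obtained as in \cite{DXZ13}.

\begin{corollary}\label{cor:int}
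Let $\T_1$ and $\T_2$ be as in (\ref{eq:sas}), with $\MM(f_1,\dots,f_s)$
Archimedean. Then an identity (\ref{eq:cert}) exists, and for any such identity
the formula $q>0$ is an interpolant, where
$q=\frac12+\sigma_0+\sum_{j\le s_1}\sigma_jf_j$.
\end{corollary}

\begin{proof}
The identity exists by Theorem~\ref{thm:main}. On the solutions of $\T_1$ we
have $q\ge\frac12$. On those of $\T_2$ we have
$q=-\frac12-\sum_{j>s_1}\sigma_jf_j\le-\frac12$. \qed
\end{proof}

For a fixed bound $b$ on the degrees of the $\sigma_j$, finding (\ref{eq:cert})
is an SDP feasibility problem \cite{Parrilo03}. So the search through
$b=2,4,6,\dots$ in \cite{DXZ13} terminates with an interpolant, provided that
the SDPs are solved exactly.

\subsection{Discussions}

\paragraph{\bf 1. Comparison with the maximal-module proof:}
Apart from Lemma~\ref{lem:arch}, the proof in
\cite{DXZ13,Laurent09,Marshall08} consists of five steps.
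\begin{enumerate}
\item[(a)] Extend $\MM$ to a maximal proper quadratic module $Q$ by Zorn's
  lemma.
\item[(b)] Prove that $Q\cap-Q$ is an ideal.
\item[(c)] Prove from (b) and maximality that $Q\cup-Q=\RR[\xx]$.
\item[(d)] Prove from (c), a Dedekind cut and a second use of maximality that
  each polynomial is congruent to a real number modulo $Q\cap-Q$.
\item[(e)] Evaluate at the point given by applying (d) to the variables.
\end{enumerate}
Steps (b)--(d) are quoted without proof in \cite{DXZ13}. Our proof keeps (e),
omits (a)--(c), and replaces (d) by Lemma~\ref{lem:fix}, whose proof is about
as long as that of (d) alone. The ideal is adjoined explicitly, so it does not
have to be recognized inside $Q$. Only lower bounds on $f$ enter the supremum,
so no total order is needed to make the two sides of a cut meet.

\paragraph{\bf 2. Putinar's Positivstellensatz:}
In the maximal-module approach, the general theorem requires a further descent
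argument after (a)--(e). Here it requires only one more use of
Lemma~\ref{lem:fix}.

\begin{corollary}[\cite{Jacobi01,Putinar93}]\label{cor:put}
Let $\MM\subseteq\RR[\xx]$ be an Archimedean quadratic module, and let
$K=\{\bfa\in\RR^n\mid h(\bfa)\ge0\mbox{ for all }h\in\MM\}$. If $f\in\RR[\xx]$
is strictly positive on $K$, then $f\in\MM$.
\end{corollary}

\begin{proof}
If $-1\in\MM$, take $c>0$ with $c+f\in\MM$ and add $c\cdot(-1)$. Otherwise, let
$a$ be as in Lemma~\ref{lem:fix}. Theorem~\ref{thm:main}, applied to
$\MM+\ideal{f-a}$, gives a point $\bfa\in K$ with $\pm(f(\bfa)-a)\ge0$. Thus
$a=f(\bfa)>0$, and (\ref{eq:sup}) with $\eps=a$ gives $f\in\MM$. \qed
\end{proof}

\paragraph{\bf 3. Scope of the argument:}
The Archimedean condition cannot be dropped, as the proper module
$\MM(x_1,x_2,-x_1x_2-1)$ of \cite[Sect.~5.2]{DXZ13} shows. Like the
maximal-module proof, ours establishes existence only. It gives neither a
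procedure for computing the suprema nor a bound on the degrees in
(\ref{eq:cert}).

\section{Related Work}\label{sec:rel}

The closest work is Marshall's proof \cite[Sect.~5.4]{Marshall08} of Jacobi's
representation theorem \cite{Jacobi01}; see also the exposition in
\cite{Laurent09}. There the maximal-module argument supplies a sum of squares
$p$ with $fp-1\in\MM$. An identity built on the multiplier $(k-p)^2$ then
improves a certified lower bound for $f$ repeatedly, until $f\in\MM$. The
multiplier and the cancellation in (\ref{eq:key}) come from that descent. We
apply it once, at the supremum, and to an arbitrary polynomial $p$. Allowing
arbitrary $p$ is what lets us adjoin an equation, and so proceed through the
variables. Modules of the form $\MM+\ideal{f-a}$ are familiar as fibres in the
study of moment problems \cite{Netzer08}. The statement of Lemma~\ref{lem:fix}
also follows from Putinar's theorem. What we have not found in the literature
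is its direct proof and its use to derive that theorem.

A second group of proofs uses functional analysis. Putinar \cite{Putinar93}
combines a separation argument with operator theory, and Cimpri\v{c}
\cite{Cimpric09} uses the Gelfand--Naimark theorem. Burgdorf, Scheiderer and
Schweighofer \cite{BSS12} work with pure states, which rest on separation and
the Krein--Milman theorem. Schm\"udgen and Sch\"otz \cite{SS22} reduce the
Archimedean Positivstellens\"atze for quadratic modules and for semirings to
each other, so that one of the two must still be proved.

The proofs of Schweighofer \cite{Schweighofer05} and Averkov \cite{Averkov13}
also avoid Zorn's lemma. They use compactness estimates to construct an
auxiliary polynomial that is positive on a polytope, and then rely on P\'olya's
theorem. They are longer than ours, but they construct the certificate. Sharp
degree bounds for Putinar certificates have recently been announced in
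\cite{TB26,ZG26}.

On the verification side, Gan et al.\ \cite{GXXZD20} extend polynomial
interpolation to Archimedean systems with unshared variables. Their existence
proof invokes Putinar's theorem, which Corollary~\ref{cor:put} supplies.

\section{Conclusion}\label{sec:con}

This paper provides:
\begin{itemize}
\item a self-contained proof of the completeness theorem of \cite{DXZ13}, for
  every Archimedean quadratic module of $\RR[\xx]$, from $n$ suprema and the
  identity (\ref{eq:key});
\item a proof of Putinar's Positivstellensatz from the same lemma.
\end{itemize}
Since (\ref{eq:key}) explicitly turns a refutation of one value of a variable
into a better bound on that variable, it would be interesting to see whether it
can guide the search for interpolants in practice.

\end{document}
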